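\documentclass[aps,pre,onecolumn,showkeys,nofootinbib]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath,mathtools}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\tp}{{\mathsf t}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Asymptotic enumeration of totally symmetric and of diagonally
and antidiagonally symmetric alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the number of totally symmetric alternating sign matrices of
order $2N+1$ is asymptotic to
$C_T\,(3\sqrt3/4)^{N^2/2}\,(3/4)^{N/4}\,N^{-1/9}$, and that the number of
diagonally and antidiagonally symmetric ones of order $2N$ is asymptotic to
$C_D\,(3\sqrt3/4)^{N^2}\,3^{N/2}\,N^{1/36}$, with positive constants $C_T$ and
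$C_D$. The proof starts from a linear functional equation for a six-vertex
partition function with one additional line.
\end{abstract}

\keywords{Alternating sign matrices, six-vertex model, functional equations}

\maketitle

\section{Introduction}

A closed formula for a lattice partition function gives much more than the bulk
free energy. It also gives the contribution of the boundary and the power of
the system size generated by the corners. Square ice with domain-wall
boundaries is the standard example. Its configurations are the
\emph{alternating sign matrices} (\textsc{asm}s) \cite{MRR}: square matrices
with entries $0,\pm1$ in which the nonzero entries of each row and column
alternate in sign and add up to $1$. They are counted by a product of factorials
\cite{Zeilberger,Kuperberg96}, whose asymptotic expansion is a routine matter.

The symmetry group of the square produces eight classes of \textsc{asm}s
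\cite{Robbins}. Product formulae are known
\cite{Kuperberg02,Okada,RS,BFKon} in all nonempty cases but three. The
exceptions are the diagonally symmetric matrices, the \emph{diagonally and
antidiagonally symmetric} matrices of even order, and the \emph{totally
symmetric} matrices, which are invariant under the whole group and have odd
order. Numerical data indicate that these three cases have no product formula.

Behrend, Fischer and Koutschan \cite{BFKou} found a Pfaffian for the first
exception and used it to conjecture an asymptotic expansion. Li\'enardy and
Walmsley Hagendorf \cite{LWH} wrote the number of totally symmetric matrices as
a multiple contour integral, and related it to the ground state of the open
\textsc{xxz} chain at $\Delta=-\frac12$. As for the growth of the last two
classes, the best result known to us is the general theorem of \cite{BFKou},
which gives the leading, quadratic, term of the logarithm.

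Here we determine both numbers up to a factor that tends to a positive
constant. The result is formula \eqref{main}. Our starting point is the
mechanism that Galleas \cite{Galleas} used for the elliptic solid-on-solid
model. An extra spectral parameter produces a linear functional equation, the
equation closes into a linear system larger than one would expect, and Cramer's
rule with separation of variables solves it. In our setting the system has two
unknowns per spectral parameter, and the resulting determinants serve as the
input for an asymptotic analysis. The homogeneous version of the equation
returns at the end, where it shows that the constants are not zero.

\section{The model}

Write $T_N$ for the number of totally symmetric \textsc{asm}s of order $2N+1$,
and $D_N$ for the number of diagonally and antidiagonally symmetric
\textsc{asm}s of order $2N$. We speak of \emph{case T} and \emph{case D}. Put
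\[
\gamma\coloneqq\frac{\pi}{3},\qquad s\coloneqq\frac{\sqrt3}{2},\qquad
[x]\coloneqq\frac{\sin x}{s},\qquad
q(x)\coloneqq[\gamma+x][\gamma-x]=1-[x]^2 ,
\]
so that $[\gamma]=1$ and $[2\gamma+x]=[\gamma-x]$. We also use
\[
\sigma\coloneqq\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\tau\coloneqq\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J\coloneqq\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\mathbf e\coloneqq\begin{pmatrix}1\\0\end{pmatrix}.
\]

Let $\up,\dn$ be the standard basis of $\C^2$. The matrix $R(x)$ multiplies
$\up\up$ and $\dn\dn$ by $[\gamma+x]$, and acts as $[x]+\sigma$ on the span of
$\up\dn$ and $\dn\up$. Thus $R(0)$ is the permutation, and
$\check R(x)\coloneqq R(0)R(x)$ obeys $\check R(x)\check R(-x)=q(x)$. The
matrix $R$ solves the Yang--Baxter equation, and
\[
K(x)\coloneqq[\gamma-x]+[\gamma+2x]\,\sigma=[\gamma-x]\,(1+\kappa(x)\sigma),
\qquad \kappa(x)\coloneqq2\sin(x+\tfrac{\pi}{6}),
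\]
solves the reflection equation \cite{dVGR}
\[
R(x'-x)K_2(x')R(\gamma+x+x')K_1(x)=K_1(x)R(\gamma+x+x')K_2(x')R(x'-x).
\]
The six-vertex model on a triangle \cite{Kuperberg02,BFKou,GGMW} is encoded in
the vectors of $(\C^2)^{\otimes N}$ defined by $\Psi(\emptyset)=1$ and
\begin{equation}\label{Psi}
\Psi(x_1,\dots,x_N)\coloneqq K_N(x_N)\,R_{N,N-1}(\gamma+x_N+x_{N-1})\cdots
R_{N,1}(\gamma+x_N+x_1)\;\Psi(x_1,\dots,x_{N-1})\otimes\up .
\end{equation}
Let $\check R_i$ act on the factors $i$ and $i+1$. Then
\begin{align}
\check R_i(x_{i+1}-x_i)\,\Psi(\dots,x_i,x_{i+1},\dots)
 &=[\gamma+x_{i+1}-x_i]\,\Psi(\dots,x_{i+1},x_i,\dots),\label{exch}\\
\langle\dn|_1\,\Psi(x_1,\dots,x_N)
 &=[\gamma+2x_1]\prod_{j>1}[\gamma+x_1+x_j]\;\Psi(x_2,\dots,x_N).\label{freeze}
\end{align}
For \eqref{exch} one moves the crossing through \eqref{Psi} with the
Yang--Baxter and reflection equations until it acts on $\up\up$. Relation
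\eqref{freeze} holds because the first row meets only incoming $\up$'s, so it
can end in $\dn$ only if it is $\dn$ throughout.

In an \textsc{asm}, label a horizontal edge by $\up$ if the entries to its left
add up to $1$, and a vertical edge by $\up$ if the entries above it add up to
$0$. All weights in \eqref{Psi} equal $1$ when the $x_i$ vanish. Hence the
components of $\Psi(0,\dots,0)$ count the possible symmetric $N\times N$ corner
blocks according to their row sums. The middle column of a totally symmetric
matrix is $1,-1,1,\dots$, and the top quarter of a matrix in case D consists of
two triangles that are mirror images in shape. With $X=(x_1,\dots,x_N)$ we
therefore have
\begin{equation}\label{counts}
T_N=\langle\dn\up\dn\cdots|\,\Psi(0,\dots,0),\qquad
D_N=Z^D(0,\dots,0),\qquad
Z^D(X)\coloneqq\Psi(-X)^\tp\,\sigma^{\otimes N}\,\Psi(X).
\end{equation}

\section{Algebraic-functional framework}

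We begin with case T. As in \cite{Kuperberg02,LWH}, we join the rows in pairs
by U-turns,
\[
U(x)\coloneqq-[x]\,\langle\up\dn|+[\gamma-x]\,\langle\dn\up| .
\]
Direct computation gives
\begin{equation}\label{Urel}
\begin{gathered}
U(-x)\check R(-2x)=[\gamma+2x]\,U(x),\\
\bigl(U(x)\otimes U(x')\bigr)\check R_2(-x-x')\check R_1(x-x')
=\bigl(U(x')\otimes U(x)\bigr)\check R_2(-x-x')\check R_3(x-x').
\end{gathered}
\end{equation}
For $X=(x_1,\dots,x_n)$ put $U(X)=U(x_1)\otimes\dots\otimes U(x_n)$, and let
$X_i$ be $X$ with $x_i$ removed. Define a scalar $Z^T$ and a vector
$Y\in\C^2$ by
\[
Z^T(X)\coloneqq U(X)\Psi(x_1,-x_1,\dots,x_n,-x_n),\qquad
K(y)\,Y(y;X)\coloneqq\bigl(U(X)\otimes1\bigr)\Psi(x_1,-x_1,\dots,x_n,-x_n,y).
\]
Thus $Y$ contains one additional column, with spectral parameter $y$ and a free
lower end. By \eqref{exch} and \eqref{Urel}, the function
$Y/\prod_i[\gamma-2x_i]$ is symmetric in the $x_i$ and even in each of them.

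From now on $v=[y]^2$, $u=[x]^2$ and $u_i=[x_i]^2$. Regard
$U(x)R_{02}(\gamma+y-x)R_{01}(\gamma+y+x)$ as a matrix in the space $0$ of the
additional column. Its diagonal entries are even in $y$, and the other two are
$[\gamma+y][\gamma-2x]\langle\dn\dn|$ and
$[\gamma-y][\gamma-2x]\langle\up\up|$. Multiplying $n$ such matrices we find
\[
Y(y;X)=\begin{pmatrix}1&-1\\0&[\gamma+y]\end{pmatrix}\hat Y(v;X),
\]
where $\hat Y_1$ and $\hat Y_2$ are polynomials in $v$ of degree at most $n$
and $n-1$. The top degree comes from a column that is $\up$ throughout. Such a
column crosses $n$ edges of each kind, so the coefficient of $v^n$ in
$\hat Y_1$ is $(-1)^nZ^T(X)$. Moreover, \eqref{counts} becomes
\begin{equation}\label{TY}
T_{2n}=Z^T(0,\dots,0),\qquad T_{2n+1}=\hat Y_1(0;0,\dots,0).
\end{equation}

Next set $y=-\gamma-x_1$. A reduction of this kind was used for the central
column in \cite{BFKon}. The first crossing of the additional column becomes the
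permutation, and by \eqref{exch} the other crossings carry $x_1$ to the last
position. This leaves a multiple of
$\up\otimes\Psi(-x_1,x_2,-x_2,\dots,x_n,-x_n,x_1)$. Applying $U(x_1)$ and
\eqref{freeze} we obtain
\begin{equation}\label{red}
Y(-\gamma-x_1;X)=-[x_1][\gamma-2x_1]^2\prod_{j>1}
\bigl([\gamma-x_1+x_j][\gamma-x_1-x_j]\bigr)^2\;K(x_1)\,Y(x_1;X_1).
\end{equation}
To absorb the products, let
\begin{gather*}
d(v,u)\coloneqq q(y+x)q(y-x)=(1-u-v)^2-uv,\qquad
\omega(v,u)\coloneqq\frac{d(v,u)}{v-u},\\
W(X)\coloneqq\prod_i[\gamma-2x_i]\,q(2x_i)\prod_{i<j}\omega(u_i,u_j)^2,\qquad
\psi(v;X)\coloneqq\frac{\hat Y(v;X)}{W(X)\prod_i\omega(v,u_i)} ,
\end{gather*}
and introduce the kernel
\begin{equation}\label{B}
B(v,u)\coloneqq\frac1{d(v,u)}
\begin{pmatrix}(u-v)(1-u-v)&1-u\\ v-1&v-u\end{pmatrix}=-B(u,v)^\tp .
\end{equation}
On the line $y=-\gamma-x$ one has
\begin{equation}\label{line}
v-u=[\gamma+2x],\quad 1-u=-[y][\gamma-x],\quad 1-v=-[x][\gamma-x],\quad
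1-u-v=[x][y],\quad q(y-x)=[2x][2y].
\end{equation}
At $y=-\gamma-x_1$ the $j$th factor of the product in \eqref{red} equals
$\omega(v,u_j)\,\omega(u_1,u_j)$. With \eqref{line}, relation \eqref{red} then
says that $\psi(v;X)$ and $B(v,u_1)J\psi(u_1;X_1)$ have the same residue at
$v=[\gamma+x_1]^2$. By symmetry and evenness, the corresponding statement holds
at all the poles $v=[\gamma\pm x_i]^2$ of $\psi$. As $v\to\infty$, the first
rows of $\psi$ and $B$ are bounded and the second rows tend to zero. We
conclude that
\begin{equation}\label{FE}
\psi(v;X)=c(X)\,\mathbf e+\sum_{i=1}^nB(v,u_i)\,J\,\psi(u_i;X_i),
\end{equation}
where $c(X)$ does not depend on $v$. This is our functional equation.

\section{Determinant representation}

By construction $\psi(u_j;X)=0$. Setting $v=u_1,\dots,u_n$ in \eqref{FE}
therefore gives a closed system of $2n$ equations for the $2n$ components of
the vectors $J\psi(u_i;X_i)$, with the skew-symmetric matrix
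$\mathbf B(X)=(B(u_i,u_j))_{i,j}$. Let $\Pi_a(v;X)$ be the Pfaffian of
$\mathbf B(X)$ with two indices put in front. The second is the index $a$ at the
point $v$. The first is paired with weight $1$ to every index of type $1$, and
with weight $0$ to every index of type $2$. Cramer's rule gives
$\psi=c\,\Pi/\Pf\mathbf B$, and it remains to separate the factor depending
only on $X$.

Expansion along the index at $v$ shows that $(-1)^n\Pi$ satisfies \eqref{FE}
with $c=(-1)^n\Pf\mathbf B$. It vanishes at $v=u_1$, and it equals $\psi$ for
$n=0$. By induction on $n$, the difference $\psi-(-1)^n\Pi$ is independent of
$v$, and so it is zero. This argument does not require $\mathbf B$ to be
invertible. The first row of $B(\infty,u)$ is $(1,0)$, so
$\Pi_1(\infty;X)=\Pf\mathbf B(X)$. Hence
\begin{equation}\label{PfT}
\psi(v;X)=(-1)^n\Pi(v;X),\qquad Z^T(X)=W(X)\Pf\mathbf B(X).
\end{equation}

Case D has a kernel of the same kind, $A(y,x)=-A(x,y)^\tp$, with entries
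\[
A_{11}=-\frac{2\cos(x+y)\,[y-x]}{q(x+y)},\qquad
A_{12}=\frac{[\gamma-y]}{[\gamma+x+y]}+\frac{[\gamma+y]}{[\gamma-x-y]},\qquad
A_{22}=\frac{[y-x]}{q(x+y)} .
\]
Here it is quickest to verify
\begin{equation}\label{PfD}
Z^D(X)=\prod_iq(2x_i)\prod_{i<j}\frac{q(x_i+x_j)^2}{[x_i-x_j]^2}\;
\Pf\bigl(A(x_i,x_j)\bigr)_{i,j=1}^N
\end{equation}
by the interpolation argument of Korepin and Izergin \cite{Korepin,Izergin}.
Both sides are symmetric, the left one by \eqref{exch}, and both are invariant
under $X\to-X$. Both are $\pi$-antiperiodic trigonometric polynomials in $x_1$
of degree at most $2N+1$. Indeed, the components of $\Psi$ that begin with
$\up$ and $\dn$ have degree at most $N$ and $N+1$, with the matching
periodicity. The Pfaffian has double zeros at $x_1\equiv x_j$ modulo $\pi$ and
is $O(e^{-|\im x_1|})$.

When $[\gamma+2x_1]=0$, the matrix $K(x_1)$ is scalar, and both sides reduce
to size $N-1$ with the factor
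\[
[\gamma-x_1][\gamma-2x_1]\prod_{j>1}[\gamma-x_1-x_j]^2 .
\]
When $x_1+x_2=-\gamma$, we have $\Psi(x_1,x_2)=\det K(x_1)\,\up\up$, and both
sides reduce to size $N-2$ with the factor
\[
\det K(x_1)\,[\gamma-2x_1][\gamma-2x_2]
\prod_{j>2}[\gamma-x_1-x_j]^2[\gamma-x_2-x_j]^2 .
\]
On the left these follow from \eqref{freeze}. On the right they come from the
pole of $A_{12}(x_1,x_1)$ and from the double pole of $-\det A(x_1,x_2)$. With
the symmetries we have $2N+2$ values of $x_1$ modulo $\pi$, and \eqref{PfD}
follows by induction.

We now let all $x_i$ tend to $0$. The Vandermonde denominators turn the entries
of the Pfaffians into Taylor coefficients, as in \cite{BFKou}. To treat both
cases together, set
\begin{equation}\label{E}
E(y,x)\coloneqq
\begin{cases}
\diag(2\cos y,[2y])\,\bigl(B(v,u)+\mathbf e\mathbf e^\tp\bigr)\,
\diag(2\cos x,[2x])&\text{in case T},\\
-A(y,x)-A(y,-x)\,\tau&\text{in case D}.
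\end{cases}
\end{equation}
Let $E_N$ be the matrix of coefficients of $y^ix^j$, $0\le i,j<N$, in the sum
of the four entries of $E$. Then
\begin{equation}\label{dets}
T_N^2=4^{-N}s^{N(N-1)}\,|\det E_N|,\qquad
D_N=2^{-N}s^{N(N-1)}\,|\det E_N| .
\end{equation}
In case T we used \eqref{TY}, \eqref{PfT} and the following fact. For a
skew-symmetric matrix $M$ and a vector $b$, the determinant $\det(M+bb^\tp)$ is
$(\Pf M)^2$ in even size, and in odd size it is the square of the Pfaffian of
$M$ bordered by $b$. The power of $s$ comes from passing from $[x],[y]$ to
$x,y$. In case D we used $A(-y,-x)=-\tau A(y,x)\tau$. It makes the matrix of
coefficients bipartite, so that its Pfaffian is a determinant.

We record three properties of $E$, all read off from the explicit formulae.

(E1) The first column is even and the second is odd in $x$. One row is even and
$\pi$-antiperiodic in $y$, and the other is odd and $\pi$-periodic. The even row
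is the first in case T and the second in case D. The rows are bounded as
$\im y\to\pm\infty$, except that in case T one must first subtract
$8\cos x\cos y$ from $E_{11}$.

(E2) The poles are simple and lie on $y\pm x\equiv\pm\gamma$ modulo $\pi$. On
the line $y=-\gamma-x$ we have $q(x+y)E(y,x)=JK(x)$, by \eqref{line}.

(E3) Let $\im x,\im y\ge m\ge0$ and $|\re x|,|\re y|\le7\pi/24$. At a fixed
distance from the poles,
\[
\frac{E(y,x)}{\sqrt{q(y)q(x)}}=-\ii\sqrt3\,\mathcal R(y,x)+O(e^{-m}),\qquad
\mathcal R(y,x)\coloneqq r(y+x)+r(y-x),
\]
where $r(\delta)=\diag([2\delta],[\delta])/q(\delta)$ in case T and
$r(\delta)=-\diag(2\cos\delta,1)/q(\delta)$ in case D. To check this, use
$\sqrt{q(y)}\sim e^{-\ii y}/\sqrt3$ and $d\sim3uv\,q(y-x)$. In case T the term
$\mathbf e\mathbf e^\tp$ accounts for the limit
$r(y+x)\to\diag(\ii\sqrt3,0)$.

\section{Asymptotic behavior}

We compare $E$ with $\mathcal R$. Triangular factors are removed first, as in
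operator proofs of the strong Szeg\H{o} theorem \cite{Widom,Basor}. The Fourier
transform then leads to classical orthogonal polynomials, as it does for
Izergin's determinant \cite{ZJ,CP}.

\emph{Removing the triangular factors.} In the strip $|\re y|<\gamma$ define
the odd analytic functions
\[
w(y)\coloneqq\tan\frac{3y}2,\qquad
\varphi(y)\coloneqq\int_0^y\frac{3t/\pi+[2t]/2}{\sin3t}\,dt .
\]
Differentiation shows that
$\varphi(t+\frac\pi6)+\varphi(t-\frac\pi6)=\operatorname{artanh}(2\sin t)$.
In particular $\varphi(y)=\ii\pi/4+O(e^{-\im y})$ as $\im y\to+\infty$. Put
\[
L(y)\coloneqq\begin{pmatrix}w(y)&0\\0&1\end{pmatrix}e^{-\varphi(y)\sigma},\qquad
\tilde L(x)\coloneqq\begin{pmatrix}0&w(x)\\-1&0\end{pmatrix}e^{-\varphi(x)\sigma},
\qquad
S\coloneqq L(\ii\infty)=\frac1{\sqrt2}\begin{pmatrix}\ii&1\\-\ii&1\end{pmatrix}.
\]
The matrix $S$ is unitary, and $\tilde L(\ii\infty)^\tp=\ii S^{-1}$. Consider
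\begin{equation}\label{C}
\mathcal C(y,x)\coloneqq
\frac{S^{-1}L(y)\,E(y,x)\,\tilde L(x)^\tp S}{\sqrt{3\,q(y)q(x)}} .
\end{equation}
Like $\mathcal R$, this kernel is even in $x$, and in $y$ it is odd in case T
and even in case D. On the line $y=-\gamma-x$ we have
\[
3q(y)q(x)=\det K(x),\qquad w(y)w(x)=1,\qquad
e^{(\varphi(y)-\varphi(x))\sigma}K(x)=\sqrt{\det K(x)} .
\]
Since $\sigma J=-J\sigma$, property (E2) gives $q(x+y)\,\mathcal C=-1$ on this
line. The same holds for $\mathcal R$. By parity, $\mathcal C-\mathcal R$ is
analytic for $|\re x|,|\re y|<\gamma$.

Let $z\coloneqq S^{-1}\mathbf e$, and note that $\mathcal C(y,0)z=0$. Define
kernels $\mathcal K$ and $H$, even in both variables, by
\[
\mathcal K\coloneqq\partial_y\mathcal C=\partial_y\mathcal R+H
\quad\text{(case T)},\qquad
\mathcal K\coloneqq-\mathcal C+e^{x^2+y^2}z\bar z^{\,\tp}=-\mathcal R+H
\quad\text{(case D)}.
\]
We claim that
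\begin{equation}\label{Hbound}
H(y,x)=O\bigl(e^{-(|\im x|+|\im y|)/4}\bigr)\qquad
\text{for }|\re x|,|\re y|\le\pi/4 .
\end{equation}
By parity we may take both imaginary parts nonnegative. Let $m$ be the smaller
one and $m+m'$ the larger. Property (E3) gives
$\mathcal C-\mathcal R=O(e^{-m})$ away from the poles, and the maximum
principle extends this across them. For $m'\ge1$, the formulae \eqref{B} and
\eqref{E} show that $\mathcal C$ and $\mathcal R$ are separately $O(e^{-m'})$.
The one exception is case T with $\im y>\im x$, where they differ by
$O(e^{-m'})$ from their limits at $y=\ii\infty$, and $\partial_y$ removes these
limits. By Cauchy's estimate, $H$ is both $O(e^{-m})$ and $O(e^{-m'})$. The
geometric mean of the two bounds gives \eqref{Hbound}.

\emph{Fourier transform.} Integrals over $k$ and $l$ run over the real line.
From $\int e^{6k\delta}dk/\cosh3\pi k=1/(3\cos\delta)$ and
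$\int\sinh6k\delta\,dk/\sinh3\pi k=\frac13\tan\delta$ we get
\[
\mathcal K_{ab}(y,x)=\delta_{ab}\int\mu_a(k)\cosh6ky\,\cosh6kx\,dk
+\iint\hat H_{ab}(k,l)\cosh6ky\,\cosh6lx\,dk\,dl ,
\]
with the nonnegative weights
\[
\mu_1=36\sqrt3\,\frac{k\cosh\pi k}{\sinh3\pi k},\quad
\mu_2=36\sqrt3\,\frac{k\sinh\pi k}{\cosh3\pi k}\quad\text{(case T)},\qquad
\mu_{1,2}=\frac{6\sqrt3}{2\cosh2\pi k\mp1}\quad\text{(case D)}.
\]
Fix $\eta=1/30$. Let $\mathcal F$ be the space of even functions analytic in
$|\im k|\le\eta$ with finite norm $\sup|F(k)|e^{3\pi|k|/2}$. By \eqref{Hbound},
$\hat H$ is analytic in the product of two such strips, and it is
$O(e^{-3\pi(|k|+|l|)/2})$ there. In case T the second row of
$\mathcal C-\mathcal R$ vanishes at $y=\pm\ii\infty$, and so
\begin{equation}\label{Hzero}
\hat H_{2b}(0,l)=0 .
\end{equation}

Let $p_{a,i}$ be the orthonormal polynomial of degree $i$ in $k^2$ for $\mu_a$,
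and let $h_{a,i}$ be the squared norm of the monic one. In case T these are
Wilson polynomials $W_i$ with parameters $(\alpha,1-\alpha,\beta,1-\beta)$,
where $(\alpha,\beta)=(\frac13,0)$ for $a=1$ and $(\frac16,\frac12)$ for $a=2$.
In case D they are continuous Hahn polynomials of degree $2i$ with parameters
$(\alpha,1-\alpha,\alpha,1-\alpha)$, where $\alpha=\frac16$ for $a=1$ and
$\alpha=\frac13$ for $a=2$. The norms are \cite[Secs.~9.1, 9.4]{KLS}
\begin{align*}
h_{a,i}&=\frac{9\sqrt3\;i!^4\,\Gamma(i+\alpha+\beta)\Gamma(i+2-\alpha-\beta)
\Gamma(i+1+\alpha-\beta)\Gamma(i+1-\alpha+\beta)}{\pi^2\,(2i)!\,(2i+1)!}
&&\text{(case T)},\\
h_{a,i}&=\frac{3\sqrt3\;\Gamma(2i+2\alpha)\Gamma(2i+2-2\alpha)}
{\pi\,(4i+1)\binom{4i}{2i}^2}&&\text{(case D)}.
\end{align*}
Taking the coefficient of $y^{2i}$ means integrating the Fourier transform
against $(6k)^{2i}/(2i)!$. Accordingly we put
$\rho_{a,i}=6^{2i}h_{a,i}^{1/2}/(2i)!$. We also put
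$\nu_{a,i}=\rho_{a,i}^2/(2i+1)$ in case T, to account for $\partial_y$, and
$\nu_{a,i}=\rho_{a,i}^2$ in case D. Stirling's formula gives
\begin{equation}\label{nu}
\nu_{a,i}=\Lambda\left(\tfrac32\right)^{4i}
\Bigl(1+\frac{\theta_a}{i}+O(i^{-2})\Bigr),\qquad
(\Lambda,\theta_1,\theta_2)=
\begin{cases}
\bigl(\frac{9\sqrt3}4,\frac1{18},-\frac5{18}\bigr)&\text{in case T},\\[2pt]
\bigl(\frac{3\sqrt3}2,\frac7{72},-\frac5{72}\bigr)&\text{in case D}.
\end{cases}
\end{equation}
Hence, with a positive constant $c_0$,
\begin{equation}\label{Gn}
\mathcal G_n\coloneqq\prod_{i<n}\nu_{1,i}\nu_{2,i}\sim
c_0\,\Lambda^{2n}\left(\tfrac32\right)^{4n(n-1)}n^{\theta_1+\theta_2}.
\end{equation}

\emph{The minors.} The factor $e^{-\varphi\sigma}/\sqrt q$ in \eqref{C}
multiplies the sum of the two components by a scalar series with constant term
$1$. It therefore leaves $\det E_N$ unchanged. Each factor $w$ raises the order
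by one and contributes $\frac32$. So $\det E_N$ is proportional to a minor of
Taylor coefficients, whose absolute value we call $M_N$.

In case T it is a minor of $S\mathcal CS^{-1}$. We take $y^{2i+1}$ with
$i<\lceil N/2\rceil$ in the first row and $i<\lfloor N/2\rfloor$ in the second.
We take $x^{2j}$ with $1\le j\le\lfloor N/2\rfloor$ in the first column and
$j<\lceil N/2\rceil$ in the second.

In case D it is the principal minor of $S\mathcal KS^{-1}$ with
$0\le j\le\lfloor N/2\rfloor$ in the first component and $j<\lceil N/2\rceil$
in the second. The extra index $j=0$ is a zero row and a zero column of
$S\mathcal CS^{-1}$, so the rank-one term in $\mathcal K$ contributes a factor
$1$. Now \eqref{dets} reads
\begin{equation}\label{minors}
T_N^2=(2\sqrt3)^{-N}s^{N(N-1)}M_N,\qquad
D_N=s^{N^2}\left(\tfrac23\right)^{2\lfloor N/2\rfloor}M_N .
\end{equation}
In the basis $p_{a,i}$ the kernel $\mathcal K$ has the matrix $1+\mathbf H$,
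where $\mathbf H_{ai,bj}=\iint\hat H_{ab}(k,l)\,p_{a,i}(k)\,p_{b,j}(l)\,dk\,dl$.

\emph{The limit in case D.} The function
$\hat H_{ab}(k,l)/\sqrt{\mu_a(k)\mu_b(l)}$ is a Schwartz function, so
$\mathbf H$ is of trace class. Since $S$ is unitary, the vector polynomials that
label the rows of our minor are the complex conjugates of those that label the
columns. Thus $M_N$ is their Gram determinant times the modulus of the
determinant of an orthogonal compression of $1+\mathbf H$. Polynomials are
dense, because the weights decay exponentially. The last determinant therefore
tends to $\Delta_D\coloneqq\det(1+\mathbf H)$, and
\begin{equation}\label{limD}
M_{2n}=\bigl(|\Delta_D|+o(1)\bigr)\,\mathcal G_n\,\frac{\nu_{1,n}+\nu_{2,n}}2,
\qquad M_{2n+1}=\bigl(|\Delta_D|+o(1)\bigr)\,\mathcal G_{n+1}.
\end{equation}

\emph{An estimate for Wilson coefficients.} In case T the weight $\mu_2$
vanishes at the origin, and the trace class argument fails. We show instead
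that there are $\epsilon>0$, $b_1=0$ and $b_2\ne0$ such that
\begin{equation}\label{wilson}
\int F\,p_{a,n}\,dk=b_a\,F(0)\,(n+1)^{-1/2}+O\bigl((n+1)^{-1/2-\epsilon}\bigr),
\end{equation}
uniformly for $F$ in the unit ball of $\mathcal F$. The signs are fixed by
$p_{a,n}=W_n/\|W_n\|$.

Suppose first that $|F|\le e^{-9|k|}$ in the strip. The generating function of
the Wilson polynomials \cite[Sec.~9.1]{KLS} states that
\[
\frac{W_n}{n!^3}=\sum_{i+j=n}
\frac{(\alpha+\ii k)_i(1-\alpha+\ii k)_i}{i!^2}\,
\frac{(\beta-\ii k)_j(1-\beta-\ii k)_j}{j!^2}.
\]
For $|\re\xi|\le2$ we have
$(\xi)_i/i!=(i+1)^{\xi-1}\bigl(1/\Gamma(\xi)+O(e^{2|\xi|}/(i+1))\bigr)$. This
follows from Stirling's formula when $i>|\xi|^2$, and from
$|\Gamma(\xi+i)|\le\Gamma(\re\xi+i)$ when $3\le i\le|\xi|^2$. It is obvious for
$i<3$. Put
\[
g(k)\coloneqq\frac1{\Gamma(\alpha+\ii k)\Gamma(1-\alpha+\ii k)
\Gamma(\beta-\ii k)\Gamma(1-\beta-\ii k)},\qquad
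\Phi(t)\coloneqq\int F(k)g(k)e^{2\ii kt}dk .
\]
Then $\Phi$ and $\Phi'$ are $O(e^{-2\eta|t|})$. In each error term we move the
contour to the favorable edge of the strip. The term $(i,j)$ then contributes
\[
\frac{1}{(i+1)(j+1)}\,\Phi\Bigl(\log\frac{i+1}{j+1}\Bigr)
+O\Bigl(n^{-1-2\eta}\min(i+1,j+1)^{2\eta-2}\Bigr).
\]
The errors add up to $O(n^{-1-2\eta})$. Replacing the sum of the main terms by
an integral costs the same amount, and the integral is
$(n+2)^{-1}\int\Phi=\pi F(0)g(0)/(n+2)$. The norms above show that
$n!^3/\|W_n\|$ is a positive constant times $n^{1/2}(1+O(1/n))$. Since
$g(0)=\pi^{-2}\sin\pi\alpha\,\sin\pi\beta$, we obtain \eqref{wilson} for such
$F$, with $2\eta$ in place of $\epsilon$.

We also need a rough bound in terms of
$\|F\|_*^2\coloneqq\int(1+k^2)|F|^2\mu_a^{-1}dk$. Let $P_n$ be $W_n$ normalized
to $1$ at $k=\ii\alpha$. Its leading coefficient is
\[
\ell_n=\frac{(-1)^n(n+1)_n}{n!\,(\alpha+\beta)_n(1+\alpha-\beta)_n},
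\]
and $\|P_n\|$ is asymptotic to a constant times a power of $n$. The polynomials
$(P_{n+1}-P_n)/(\alpha^2+k^2)$ are orthogonal for $(\alpha^2+k^2)\mu_a$, with
squared norms $|\ell_{n+1}/\ell_n|\,\|P_n\|^2=O(n^{-2})\|P_n\|^2$. With
$F_n=\int FP_n\,dk$, Bessel's inequality for the two families gives
\[
\sum_n\frac{|F_n|^2+n^2|F_{n+1}-F_n|^2}{\|P_n\|^2}=O(\|F\|_*^2).
\]
Choose the smallest $|F_j|$ with $n\le j\le2n$, and sum the differences from
$n$ to $j$ by the Cauchy--Schwarz inequality. This yields
$\int Fp_{a,n}\,dk=O(n^{-1/2}\|F\|_*)$.

For general $F$ write $F=F\chi+F(1-\chi)$ with
$\chi=1/(1+n^{-\eta}\sinh^25k)$. The first part is $O(n^\eta e^{-9|k|})$ in the
strip and has the value $F(0)$ at the origin. The second part vanishes at the
origin to second order, and on the real line it is
$O\bigl(e^{-3\pi|k|/2}\min(1,n^{-\eta}\sinh^25k)\bigr)$. So its norm
$\|\cdot\|_*$ is bounded by a negative power of $n$. The two estimates together
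prove \eqref{wilson}.

\emph{The limit in case T.} Apply \eqref{wilson} first in $l$ and then in $k$,
using $b_1=0$ and \eqref{Hzero}. We find
\begin{equation}\label{Hij}
\begin{gathered}
\mathbf H_{ai,bj}=(j+1)^{-1/2}\Bigl(\delta_{b2}\,f_{ai}
+O\bigl((i+1)^{-1/2-\epsilon}(j+1)^{-\epsilon}\bigr)\Bigr),\\
f_{ai}\coloneqq b_2\int\hat H_{a2}(k,0)\,p_{a,i}(k)\,dk
=O\bigl((i+1)^{-1/2-\epsilon}\bigr).
\end{gathered}
\end{equation}
The constant vector polynomial $z$ gives a zero column of $1+\mathbf H$.
Replace the two columns with $j=0$ by $f$ and by the column of the constant
polynomial $S^{-1}\sigma\mathbf e$, and call the result $1+\mathbf H'$. The
entries of $\mathbf H'$ are $O((i+1)^{-1/2-\epsilon}(j+1)^{-1/2})$. By
Hadamard's inequality, a principal minor of $\mathbf H'$ of size $t$ is at most
$C^tt^{t/2}\prod(i+1)^{-1-\epsilon}$, the product running over its indices.
Hence the sum $\Delta_T$ of all principal minors converges absolutely. By
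dominated convergence, $\Delta_T$ is the limit of $\det(1+\mathbf H^{(n)})$ for
any finite matrices $\mathbf H^{(n)}$ that obey the same bound and tend to
$\mathbf H'$ entrywise.

For $N=2n$ the rows of our minor span all degrees $i<n$. The columns span all
degrees $j<n$ modulo $z$, together with $z$ times a monomial of degree $n$.
Modulo lower degrees, this last column is
$\pm\sum_bz_b\rho_{b,n}\mathbf H_{\cdot,bn}$. By \eqref{Hij}, after division by
$\pm z_2\rho_{2,n}n^{-1/2}$ it tends to $f$, with the required bound.

For $N=2n+1$ both columns of degree $n$ are present. There is also one more
row, the combination of the rows $(a,n)$ with coefficients
$S_{1a}\rho_{a,n}/(2n+1)$. We clear its entry in the column $(2,n)$ by
subtracting a bounded multiple of the column $(1,n)$. Multiplied by $n^{1/2}$,
the new column again tends to $f$. The last row and the column $(1,n)$
contribute $S_{11}\nu_{1,n}(1+o(1))$.

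Now $|z_2|=|S_{11}|$, and $\rho_{2,n}n^{-1/2}$ is asymptotic to a positive
constant times $(3/2)^{2n}$. Hence, with one and the same $c_1>0$,
\begin{equation}\label{limT}
M_{2n}=\bigl(c_1|\Delta_T|+o(1)\bigr)\left(\tfrac32\right)^{2n}\mathcal G_n,
\qquad
M_{2n+1}=\bigl(c_1|\Delta_T|+o(1)\bigr)\left(\tfrac32\right)^{2n}
\mathcal G_n\,\nu_{1,n}.
\end{equation}

\section{The homogeneous equation}

It remains to prove that $\Delta_T$ and $\Delta_D$ are not zero. We assume that
one of them vanishes. From a null vector we construct a solution of the
continuous, homogeneous analogue of our linear system, and then we show that
this solution is trivial.

\emph{From a null vector to a functional.} In case D the Fredholm alternative
gives a nonzero $\lambda\in\ell^2$ with $\lambda(1+\mathbf H)=0$. In case T,
conjugation by $\diag((i+1)^{\epsilon/2})$ makes $\mathbf H'$ a Hilbert--Schmidt
matrix with summable diagonal. Its regularized determinant is a nonzero
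multiple of $\Delta_T$, and it vanishes only if $-1$ is an eigenvalue
\cite[Ch.~9]{Simon}. So there is a nonzero $\lambda$ with
$\sum|\lambda_{ai}|(i+1)^{-1/2-\epsilon}<\infty$ and $\lambda(1+\mathbf H')=0$.
The last equation means that $\lambda(1+\mathbf H)=0$ and $\lambda f=0$.

In both cases the functions
\[
F_b(l)\coloneqq-\sum_{a,i}\lambda_{ai}\int\hat H_{ab}(k,l)\,p_{a,i}(k)\,dk
\]
belong to $\mathcal F$, and $\lambda_{bj}=\int F_b\,p_{b,j}\,dl$. In case T the
condition $\lambda f=0$ says that $F_2(0)=0$. Thus $F_a/\mu_a$ is analytic in
the strip and lies in $L^2(\mu_a)$. For
$\phi_a(y)=\int\hat\phi_a(k)\cosh6ky\,dk$ put
$\mathcal L_0(\phi)=\sum_a\int\hat\phi_aF_a\mu_a^{-1}dk$. Parseval's identity
gives $\mathcal L_0(\mathcal K(\cdot,x))=0$ for small $x$. In case D we apply
this to $\mathcal K(y,0)z=e^{y^2}z$. We get $\mathcal L_0(e^{y^2}z)=0$, and then
$\mathcal L_0(\mathcal C(\cdot,x))=0$.

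The function $F_a/(\mu_a\cosh\frac{3\pi k}4)$ is analytic in the strip and
decays exponentially. Hence $\mathcal L_0$ is integration over the lines
$\re y=\pm\pi/8$ against a density which, with its derivative, decays
exponentially. Define $\mathcal L(\phi)$ by applying $\mathcal L_0$ to
$S^{-1}L\phi/\sqrt q$ in case D, and to its derivative in case T. Then
$\mathcal L=(\mathcal L_1,\mathcal L_2)$ is integration over the same lines
against a density that is $O(e^{-(1+\epsilon')|\im y|})$ for some
$\epsilon'>0$. By analytic continuation,
\begin{equation}\label{hom}
\mathcal L\bigl(E(\cdot,x)\bigr)=0\qquad\text{for }|\re x|<5\pi/24 .
\end{equation}
In case T we apply $\mathcal L$ to \eqref{hom} in the variable $x$ as well. The
double integral converges absolutely, since $E=O(e^{|\im x|+|\im y|})$ on our
lines. The skew-symmetric part $B$ drops out, and we are left with
$\mathcal L_1(\cos y)=0$.

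\emph{Reduction to a scalar equation.} For the even and the odd row of $E$,
respectively, let
\[
c_a(y,t)\coloneqq\frac1{[y-t]}-\frac1{[y+t]}\qquad\text{and}\qquad
c_a(y,t)\coloneqq\frac{\cos(y-t)}{[y-t]}+\frac{\cos(y+t)}{[y+t]},
\]
and put $G_a(t)\coloneqq\mathcal L_a(c_a(\cdot,t))$. These functions are
analytic for $\pi/6\le\re t\le5\pi/6$. There they satisfy $G_a(\pi-t)=G_a(t)$
and $G_a(t)=O(e^{-|\im t|})$. By (E1) and (E2), the row $a$ of $E$ is a
combination of $c_a(y,\gamma+x)$ and $c_a(y,\gamma-x)$. In case T there is also
the term $8\cos x\cos y$, which $\mathcal L_1$ annihilates. So \eqref{hom}
becomes
\[
V(x)+V(-x)\tau=0,\qquad
V(x)\coloneqq\bigl(G_2(\gamma+x),\,G_1(\gamma+x)\bigr)K(x).
\]
In terms of $\Gamma_\pm(x)\coloneqq[\gamma\pm x]\,(G_1\pm G_2)(\gamma\pm x)$
this gives
\begin{equation}\label{jump}
\Gamma_+(x)=-\Theta(x)\,\Gamma_-(x),\qquad
\Theta(x)\coloneqq\frac{[\gamma+x]^2\,(\kappa(-x)-1)}{[\gamma-x]^2\,(\kappa(x)+1)}.
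\end{equation}
The functions $\Gamma_\pm$ are bounded for $|\re x|\le\pi/6$. Since
$\kappa(0)=1$, we have $\Gamma_+(0)=0$.

On the line $\re x=-\pi/12$, each of $[\gamma+x]$, $[\gamma-x]$,
$\kappa(-x)-1$ and $\kappa(x)+1$ has positive real part. As
$\im x\to\pm\infty$, their arguments tend to $\pm\frac\pi4$, $\mp\frac\pi{12}$,
$\mp\frac\pi4$ and $\pm\frac{5\pi}{12}$. Therefore $\Theta$ has an analytic
logarithm near this line, and it is $O(e^{-|\im x|})$ at both ends.

The map $\zeta=\sin3x$ takes the strip $|\re x|<\pi/6$ onto the plane slit
along $(-\infty,-1]$ and $[1,\infty)$. It takes our line onto a branch of a
hyperbola. By the symmetry $G_a(\pi-t)=G_a(t)$, the function $\Gamma_+$ is
analytic in $\zeta$ on the whole region to the right of this curve, and
$\Gamma_-$ on the region to its left. Let $\Xi_\pm$ be the Cauchy integral of
$\log\Theta$ on the two sides, so that $\Xi_+-\Xi_-=\log\Theta$. It is bounded,
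because the density is analytic and $O(|\zeta|^{-1/3})$. By \eqref{jump}, the
functions $\pm\Gamma_\pm e^{-\Xi_\pm}$ join into a bounded entire function of
$\zeta$, which vanishes at $\zeta=0$. Hence $G_1=G_2=0$.

Cauchy's formula on $\re t=\pm\pi/6$ with the kernels $c_a$ now shows that
$\mathcal L(\phi)=0$ for every $\phi$ that is analytic in $|\re y|\le\pi/6$,
has Gaussian decay and has the parities of the rows of $E$. In case T, the
corresponding functions $S^{-1}L\phi/\sqrt q$ include all odd vector
polynomials times $e^{y^2}$. In case D, together with $e^{y^2}z$, they span all
the even ones. So $F_a/\mu_a$ is orthogonal to $k^2$ times any even polynomial
times a Gaussian. This forces $F_a=0$ and $\lambda=0$, a contradiction.

Thus $\Delta_T\ne0$ and $\Delta_D\ne0$. Insert \eqref{nu} and \eqref{Gn} into
\eqref{limD} and \eqref{limT}. Then $M_N$ in case T, and
$(2/3)^{2\lfloor N/2\rfloor}M_N$ in case D, is asymptotic to a positive
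constant times $\Lambda^N(3/2)^{N(N-1)}N^{\theta_1+\theta_2}$, and the constant
is the same for even and odd $N$. By \eqref{minors} we have proved our result:
\emph{there are constants $0<C_T,C_D<\infty$ such that, as $N\to\infty$,}
\begin{equation}\label{main}
\boxed{\;
T_N\sim C_T\Bigl(\frac{3\sqrt3}4\Bigr)^{N^2/2}\Bigl(\frac34\Bigr)^{N/4}N^{-1/9},
\qquad
D_N\sim C_D\Bigl(\frac{3\sqrt3}4\Bigr)^{N^2}\,3^{N/2}\,N^{1/36}.\;}
\end{equation}

\section{Concluding remarks}

Formula \eqref{main} adds the linear and the logarithmic term to the quadratic
term of \cite{BFKou}, and shows that the remainder converges. The constants are
explicit multiples of $|\Delta_T|^{1/2}$ and $|\Delta_D|$. We have not
evaluated these two infinite determinants in closed form, and we give no rate
of convergence.

The two exponents have different origins. The product formulae give the power
$N^{1/18}$ for half-turn symmetric matrices, and $N^{1/36}$ for vertically and
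horizontally symmetric ones. Adding a diagonal reflection simply halves the
first exponent, whereas $-\frac19=\frac1{72}-\frac18$. The following heuristic
reading plays no role in the proof. At the center of a totally symmetric matrix,
a fixed and a free boundary of the height function meet at the angle $\pi/4$.
The corner formula of Cardy and Peschel \cite{CardyPeschel}, with central charge
$1$ and a boundary-changing operator of weight $\frac1{16}$, then predicts the
shift $\frac5{32}-\frac1{32}-\frac14=-\frac18$.

\appendix
\section{Numerical checks}

Expanding the homogeneous limits of \eqref{PfT} and \eqref{PfD} by hand gives
$T_N=1,2,4,13,46$ for $N=2,\dots,6$ and $D_N=2,8,52$ for $N=1,2,3$. These agree
with the known enumerations \cite{Robbins,BMH}. Table~\ref{tab} compares larger
known values with \eqref{main}. It suggests $C_T\approx0.81$, approached from
opposite sides by even and odd $N$, and $C_D\approx0.93$.

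\begin{table}[h]
\caption{\label{tab}Known values, and their ratios to the right-hand sides of
\eqref{main} with the constants omitted.}
\begin{ruledtabular}
\begin{tabular}{rrlrrl}
$N$ & $T_N$ & ratio & $N$ & $D_N$ & ratio\\ \hline
10 & 142873 & 0.789 & 3 & 52 & 0.921\\
11 & 2156888 & 0.830 & 4 & 568 & 0.923\\
12 & 38456356 & 0.792 & 5 & 10436 & 0.924\\
13 & 974936056 & 0.827 & 6 & 323144 & 0.925
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
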